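\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal simultaneous estimates for the local controllability of the bilinear 1D Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation on an interval, with Dirichlet conditions and one bilinear control, near its ground state. Bournissou constructed $H^k$ controls which are bounded linearly by the data in $H^m$ for all integers $m$ between $-(k+1)$ and $k$, provided that $k$ does not exceed an integer fixed by the dipolar moment. We remove this restriction and find the optimal range. One analytic control map, defined for data that are small only at the level of $L^2$ controls, is estimated in $H^m$ for every real $m$. For data that are bounded at a real level $k\ge0$, the estimate is linear for all $m\ge-(k+2)$. For exact controllability with small controls, no control map can go below this threshold. The only assumptions on the dipolar moment are the spectral bounds needed by the linearized system.
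\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Description of the controlled system}
Fix $T>0$ and $\mu\in L^\infty((0,1),\R)$. This article is about the system
\begin{equation}\label{Schro}
\left\{\begin{array}{ll}
i\partial_t\psi=-\partial_x^2\psi-u(t)\mu(x)\psi, & (t,x)\in(0,T)\times(0,1),\\
\psi(t,0)=\psi(t,1)=0, & t\in(0,T),
\end{array}\right.
\end{equation}
which models a particle in a box driven by an electric field. Here $\psi$ is the wave function, $\mu$ is the dipolar moment, and the real function $u$ is the control. We ask in which Sobolev norms one and the same control, joining two states close to the ground state, can be bounded by these states.

\subsection{Functional settings}
We write $\langle f,g\rangle=\int_0^1f\overline g$ and denote by $\mathcal S$ the unit sphere of $L^2(0,1)$. The Dirichlet Laplacian $A=-\partial_x^2$ has eigenvalues $\lambda_j=(j\pi)^2$ and eigenfunctions $\varphi_j=\sqrt2\sin(j\pi\cdot)$, $j\in\N^*$. The ground state is $\psi_1(t)=e^{-i\lambda_1t}\varphi_1$. We set
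\[
f[j]:=\langle f,\varphi_j\rangle,\qquad \omega_j:=\lambda_j-\lambda_1,\qquad \mu_{lj}:=\langle\mu\varphi_j,\varphi_l\rangle,\qquad b_j:=\langle\mu\varphi_1,\varphi_j\rangle .
\]
For $\sigma\in\R$, $H^\sigma_{(0)}$ is the space of series $\sum f[j]\varphi_j$ with finite norm $(\sum j^{2\sigma}|f[j]|^2)^{1/2}$.

Given a nonempty set $J\subset\N^*$, let $\mathbb P_J$ be the orthogonal projection on the closed span of $(\varphi_j)_{j\in J}$, and let
\[
\Pi_tf:=\mathbb P_Jf-\Re\langle\mathbb P_Jf,\psi_1(t)\rangle\,\psi_1(t),\qquad \Pi:=\Pi_0 .
\]
Thus $\Pi_t=e^{-iAt}\Pi e^{iAt}$ and $\Pi_t\psi_1(t)=0$. If $1\notin J$, then $\Pi_t=\mathbb P_J$. If $1\in J$, one real direction is removed, because \eqref{Schro} conserves the $L^2$ norm.

Controls are extended by zero to $\R$. We denote by $\|u\|$ the $L^2$ norm in time, and by $\|u\|_{H^m}$ the norm of $H^m(\R)$, $m\in\R$. The iterated primitives of $u$ vanishing at $0$ are written $u_1,u_2,\dots$, and are considered on $(0,T)$. Since the adjoint of $u\mapsto u_q$ maps $L^2(0,T)$ to $H^q(0,T)$, duality gives
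\begin{equation}\label{weaknorm}
|u_1(T)|+\|u_q\|\le C_q\|u\|_{H^{-q}},\qquad q\in\N^* .
\end{equation}
The left-hand side is the negative norm used in \cite{Bou}, so our norms dominate those of \cite{Bou}.

\subsection{Main results}
Our starting point is the following result of Bournissou \cite[Theorem 1.2]{Bou}. Let $p\ge k\ge0$ be integers. Let $\mu\in H^{2(p+k)+3}$ have vanishing odd derivatives at $0$ and $1$ up to order $2p-1$, and satisfy $|b_j|\ge c_0j^{-2p-3}$ on $J$. Then there is a $C^1$ map, depending on $k$, which controls in projection the data close to the ground state in $H^{2(p+k)+3}_{(0)}$. For each integer $m\in[-(k+1),k]$, the $H^m$ norm of the control is bounded by the $H^{2(p+m)+3}_{(0)}$ norm of the data. In the generic case $p=0$, this leaves only $m\in\{-1,0\}$.

We assume only that, for some real $s>2$ and some $c_0,C_0>0$,
\begin{align}
|b_j|&\le C_0\,j^{-s}\quad\text{for all }j\in\N^*,\tag{H1}\label{H1}\\
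|b_j|&\ge c_0\,j^{-s}\quad\text{for all }j\in J.\tag{H2}\label{H2}
\end{align}
The state space that corresponds to $H^m$ controls is
\[
X^m:=H^{s+2m}_{(0)},\qquad\text{with norm }\|\cdot\|_m,\qquad m\in\R .
\]
The size of a pair $(\psi_0,\psi_f)\in X^0\times X^0$ at level $m$ is
\[
D_m:=\big(\|\psi_0-\varphi_1\|_m^2+\|\Pi_T\psi_f\|_m^2\big)^{1/2}\in[0,+\infty].
\]

\begin{thm}\label{main}
Assume \eqref{H1} and \eqref{H2}, and let $T>0$ and $n\in\N$. There exist $\delta>0$ and a real-analytic map
\[
\Gamma:\ \Omega:=\{(\psi_0,\psi_f)\in X^0\times X^0;\ D_0<\delta\}\longrightarrow L^2((0,T),\R)
\]
such that the control $u=\Gamma(\psi_0,\psi_f)$, and the solution $\psi$ of \eqref{Schro} with $\psi(0)=\psi_0$, have the following properties.
\begin{enumerate}
\item[(i)] The control is supported in a fixed compact subset of $(0,T)$, and
\[
\Pi_T\psi(T)=\Pi_T\psi_f,\qquad u_q(T)=0\quad\text{for }2\le q\le n+1 .
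\]
\item[(ii)] For every $m\in\R$ there is $C_m>0$ such that, on the whole of $\Omega$,
\begin{equation}\label{mainest}
\|u\|_{H^m}+\|\psi(T)-\psi_1(T)\|_m\le
\begin{cases}C_mD_m&\text{if }m\ge-2,\\ C_m\,(D_m+D_{-1}^2)&\text{if }m<-2.\end{cases}
\end{equation}
\item[(iii)] For every real $k\ge0$, $\Gamma$ is real-analytic from $\Omega\cap(X^k\times X^k)$ to $H^k(\R)$, and
\begin{equation}\label{linest}
\|u\|_{H^m}\le C_m(1+D_k)\,D_m\qquad\text{for all real }m\ge-(k+2).
\end{equation}
\end{enumerate}
\end{thm}

Neither $\Gamma$ nor $\delta$ depends on $k$ or $m$. In particular, data that lie in every $X^k$ and are small in $X^0$ are joined by controls in $C_c^\infty(0,T)$. If $J=\N^*$ and $\psi_0,\psi_f\in\mathcal S$ are close in $X^0$ to $\varphi_1,\psi_1(T)$, then $\psi(T)=\psi_f$. Indeed, these two unit vectors have the same image under $\Pi_T$, and $\Re\langle\cdot,\psi_1(T)\rangle$ is positive on both.

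The second result shows that the quadratic term in \eqref{mainest} and the threshold in \eqref{linest} cannot be avoided. For $K\in\N^*$, put
\[
a_K:=\sum_{j\ge1}\Big(\omega_j-\frac{\omega_K}2\Big)b_j\,\mu_{Kj}.
\]

\begin{thm}\label{optimal}
Assume \eqref{H1}, and that some $K\in J$ satisfies $a_K\ne0$ and $\omega_KT<\pi$. There is $r>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every $m\in\R$ there is $C_m>0$ such that, for every control with $\|u\|\le r$, the solution starting from $\varphi_1$ satisfies
\[
\|\Pi_T\psi(T)\|_{-1}^2\le C_m\big(\|u\|_{H^m}+\|\Pi_T\psi(T)\|_m\big).
\]
\item[(ii)] Let $J$ be infinite, $k\ge0$ and $m<-(k+2)$. There are smooth targets $\psi_f^j\in\mathcal S$, converging to $\psi_1(T)$ in $X^k$, such that any controls with $\|u^j\|\le r$ that steer $\varphi_1$ to a state with projection $\Pi_T\psi_f^j$ satisfy
\[
\frac{\|u^j\|_{H^m}}{\|\psi^j_f-\psi_1(T)\|_m}\longrightarrow+\infty .
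\]
\end{enumerate}
\end{thm}

If $J$ is infinite and \eqref{H2} holds, then $a_1=\sum\omega_jb_j^2>0$. So when $1\in J$, the choice $K=1$ works for every $T$. Moreover, an estimate at level $k$ forces the controls to be small in $L^2$. In this case, which includes exact controllability, \emph{a linear estimate at level $m$ can hold together with the one at level $k$, on an $X^k$-neighborhood of the ground state, if and only if $m\ge-(k+2)$}. If $J$ is finite, there is no threshold (Remark \ref{finite}).

\begin{rem}
Under the assumptions of \cite{Bou}, $2p+3$ integrations by parts give \eqref{H1} with $s=2p+3$. This uses only $\mu\in H^{2p+3}$ and the boundary conditions. Taking $n=k$, one recovers \cite[Theorem 1.2]{Bou} without the restriction $p\ge k$. When $1\in J$, the projection in that statement has to be read as $\Pi_T$, as in the end-point map of \cite[Section 4.1]{Bou}. Other initial times follow by translation. For example, $\mu(x)=x^2$ satisfies our assumptions with $s=3$ and $J=\N^*$ (see \cite{BL}). Both \eqref{H1} and \eqref{H2} are necessary, in the sense of Remark \ref{necessary}.
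\end{rem}

\begin{rem}
We do not treat $s\le2$, nor the optimal range when $1\notin J$ and no $K$ as in Theorem \ref{optimal} exists. We also leave open whether smallness in $X^0$ can be replaced by smallness in $X^k$ for some $k<0$. The end-point map is no longer smooth at such levels (Remark \ref{negk}).
\end{rem}

The proofs are arranged as follows.
\begin{itemize}
\item Section \ref{sec:wp} shows that the end-point map is analytic at level $0$ and commutes with time translations.
\item Section \ref{sec:mom} shows that smooth maps with this symmetry preserve all higher regularity, with linear bounds. It then builds a solution operator for the moment problem that respects the symmetry.
\item Section \ref{sec:nl} estimates the nonlinear error at levels $-1$ and $-2$, and proves Theorem \ref{main}.
\item Section \ref{sec:opt} proves Theorem \ref{optimal}.
\end{itemize}

\subsection{Bibliography}

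\paragraph{Local exact controllability.}
Beauchard \cite{B05} obtained the first positive result for \eqref{Schro}. Beauchard and Laurent \cite{BL} then found a smoothing effect which makes the inverse mapping theorem applicable, and Lemma \ref{smoothing} is a variant of it. Simultaneous estimates were introduced in \cite{Bou}, as a tool for problems in which the linearized system loses some directions; see \cite{Bou24,G} for such problems. Boussa\"id and Duca \cite{BD} work in $H^1_0$ with discontinuous dipolar moments. On the torus, Buffe, Duca and Robert \cite{BDR} prove well-posedness and, with several controls, exact controllability under bounds of real order on the Fourier coefficients of the potentials. Our assumptions are in the same spirit. In the local results of \cite{BD,BDR} the controls are taken in $L^2$. To our knowledge, the range of simultaneous estimates in \cite{Bou} had not been improved.

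\paragraph{Smooth controls for smooth data.}
The regularity of weighted HUM controls was studied by Dehman and Lebeau \cite{DL}, Laurent \cite{L}, and Ervedoza and Zuazua \cite{EZ}. Our linear control operator is of this kind. Deducing regularity from a symmetry is the ``no loss, no gain'' argument of Ebin and Marsden \cite{EM}; see also \cite{Br}. We combine it with the dyadic telescoping used by Meyer \cite{M} for composition operators.

\paragraph{Quadratic obstructions.}
The drift $\int u_1^2$ and the coefficient $a_K$ are known to prevent small-time controllability when $b_K=0$. See Coron \cite{C}, Beauchard and Morancey \cite{BM}, Bournissou \cite{Bou23} and, for Neumann conditions, Beauchard, Marbach and Perrin \cite{BMP}. Our change of unknown \eqref{zeta} is a first-order version of the auxiliary system used in that literature. In Theorem \ref{optimal} the same drift acts on a controllable direction, where it bounds the cost from below.

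\section{Well-posedness of the Cauchy problem}\label{sec:wp}
From now on \eqref{H1} is in force. Constants $C$ depend only on $\mu,s,J,T,n$, and further dependence is shown by subscripts or is on the exponent of the space at hand. We write
\[
\Lambda:=A-\lambda_1,\qquad\rho_t:=e^{it\Lambda},\qquad \tau_hu:=u(\cdot-h),\qquad I:=(-1,T+1).
\]
The gaps in the set $W=\{\pm\omega_j;\ j\in\N^*\}$ tend to infinity. By the Ingham--Haraux theorem \cite{H,KL}, for every bounded nonempty open interval $I_0$ there is $C_{I_0}$ such that
\begin{equation}\label{ingham}
C_{I_0}^{-1}\|\alpha\|_{\ell^2}\le\Big\|\sum_{\omega\in W}\alpha_\omega e^{i\omega t}\Big\|_{L^2(I_0)}\le C_{I_0}\|\alpha\|_{\ell^2},
\qquad
\sum_{\omega\in W}\Big|\int_{I_0}ge^{i\omega t}dt\Big|^2\le C_{I_0}^2\|g\|^2_{L^2(I_0)} .
\end{equation}

\subsection{Smoothing effect}
Split the multiplication operator as $\mu=\mu^++\mu^-+\mu^0$. Here $\mu^+$ keeps the entries $\mu_{lj}$ with $l\ge2j$, $\mu^-$ keeps those with $j\ge2l$, and $\mu^0$ keeps the others.

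\begin{lem}\label{matrix}
One has
\begin{equation}\label{entries}
|\mu_{lj}|\le C(1+|l-j|)^{1-s},\qquad\text{and}\qquad|\mu_{lj}|=|\mu_{jl}|\le Cj\,l^{-s}\quad\text{if }l\ge2j .
\end{equation}
On $H^\sigma_{(0)}$, the operator $\mu^0$ is bounded for all $\sigma$, $\mu^+$ for $\sigma<s-\frac12$, and $\mu^-$ for $\sigma>\frac12-s$. In particular, $\mu$ is bounded on $H^{\sigma}_{(0)}$ for $|\sigma|<s-\frac12$, hence on $X^{-1}$.
\end{lem}

\begin{proof}
From $\varphi_j\varphi_l=\cos((l-j)\pi x)-\cos((l+j)\pi x)$ we get, by telescoping,
\[
\mu_{lj}=b_{|l-j|+1}+b_{|l-j|+3}+\dots+b_{l+j-1}.
\]
This sum has $\min(j,l)$ terms, so \eqref{H1} gives \eqref{entries}. For the entries of $\mu^0$ the ratio $(l/j)^\sigma$ is bounded, and Schur's test applies because $s>2$. For $\sigma<s-\frac12$, the squared Hilbert--Schmidt norm of $\mu^+$ on $H^\sigma_{(0)}$ is at most
\[
C\sum_jj^{2-2\sigma}\sum_{l\ge2j}l^{2\sigma-2s}\le C\sum_jj^{3-2s}<\infty .
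\]
Finally, $\mu^-$ is the adjoint of $\mu^+$.
\end{proof}

\begin{lem}\label{smoothing}
For $(t_1,t_2)\subset I$ and $f\in L^2((t_1,t_2),X^0)$,
\[
\Big\|\int_{t_1}^{t_2}\rho_t\,\mu f(t)\,dt\Big\|_0\le C\|f\|_{L^2((t_1,t_2),X^0)} .
\]
\end{lem}

\begin{proof}
The operators $\mu^0$ and $\mu^-$ are bounded on $X^0$. The contribution of $\mu^+$ is
\[
\sum_j\sum_{l\ge2j}\mu_{lj}\Big(\int_{t_1}^{t_2}f(t)[j]\,e^{i\omega_lt}dt\Big)\varphi_l .
\]
By \eqref{entries} and \eqref{ingham} on $I$, the term of index $j$ has $X^0$ norm at most $Cj\|f[j]\|_{L^2(t_1,t_2)}$. We sum over $j$ by the Cauchy--Schwarz inequality, using $\sum j^{2-2s}<\infty$.
\end{proof}

\subsection{The end-point map and its symmetry}
With $y(t)=e^{iAt}\psi(t)$, system \eqref{Schro} becomes $y'=iu\rho_t\mu\rho_{-t}y$. We solve this equation on the larger interval $I$, to leave room for translations.

\begin{prop}\label{wp}
For $y_0\in X^0$ and $u\in L^2(I)$, there is a unique $y\in C^0(\overline I,X^0)$ such that
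\[
y(t)=y_0+i\int_{-1}^tu(t')\rho_{t'}\mu\rho_{-t'}y(t')\,dt' .
\]
The operator $S(u):y_0\mapsto y(T+1)$ is the sum of homogeneous polynomials $S_\nu(u)$ of degree $\nu\in\N$, with $\|S_\nu(u)\|_{\mathcal L(X^0)}\le(C\|u\|)^\nu/\sqrt{\nu!}$. If $u$ is supported in $[0,T]$ and $|h|<1$, then
\begin{equation}\label{equivS}
S(\tau_hu)=\rho_hS(u)\rho_{-h}.
\end{equation}
\end{prop}

\begin{proof}
Let $y^0=y_0$ and $y^{\nu}(t)=i\int_{-1}^tu\rho_{t'}\mu\rho_{-t'}y^{\nu-1}dt'$. By Lemma \ref{smoothing}, $y^\nu$ is continuous in $X^0$ and $\|y^\nu(t)\|_0^2\le C^2\int_{-1}^t|u|^2\|y^{\nu-1}\|_0^2$. By induction, $\|y^\nu(t)\|_0^2\le(C^2\int_{-1}^t|u|^2)^\nu\|y_0\|_0^2/\nu!$. So $y=\sum y^\nu$ is a solution, and the same inequality gives uniqueness.

If $u$ is supported in $[0,T]$, then $y$ is constant before time $0$ and after time $T$. The function $t\mapsto\rho_hy(t-h)$ solves the equation with control $\tau_hu$ and initial value $\rho_hy_0$. This proves \eqref{equivS}.
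\end{proof}

For $u$ supported in $[0,T]$ we thus have $\psi(T)=e^{-iAT}S(u)\psi_0$. Define the error $R$ by
\begin{equation}\label{defR}
S(u)(\varphi_1+\xi)=\varphi_1+\xi+Lu+R(\xi,u),\qquad Lu:=i\sum_jb_j\Big(\int ue^{i\omega_jt}dt\Big)\varphi_j .
\end{equation}
We have $L\tau_h=\rho_hL$ and $\rho_h\varphi_1=\varphi_1$. Hence, for $u$ supported in $[0,T]$ and $|h|<1$,
\begin{equation}\label{equivR}
R(\rho_h\xi,\tau_hu)=\rho_hR(\xi,u).
\end{equation}

Since $\Pi$ is only $\R$-linear, we regard all spaces as real Hilbert spaces. When spectral theory or holomorphy is needed, we pass to their complexifications without changing notation. Complexifying a homogeneous polynomial of degree $\nu$ multiplies its norm by at most $C^\nu$, by polarization. So $R:X^0\times L^2(I)\to X^0$ extends to an entire map, bounded on bounded sets. The extension satisfies \eqref{equivR}, $R(0)=0$ and $dR(0)=0$.

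\section{A moment problem with estimates in every Sobolev space}\label{sec:mom}

\subsection{Regularity of equivariant maps}
Let $P$ and $Q$ be self-adjoint operators on Hilbert spaces $E$ and $F$. Denote by $E^m$ and $F^m$ the scales with norms $\|(1+|P|)^m\cdot\|_E$ and $\|(1+|Q|)^m\cdot\|_F$. Up to equivalence of norms, the scale of the group $\rho_h$ on $X^0$ is $X^m$, and the scale of the group $\tau_h$ on $L^2(\R)$ is $H^m(\R)$.

\begin{lem}\label{equivariant}
Let $B$ be an open ball of $E$ centered at $0$. Let $G:(-1,1)\times B\to F$ be a $C^\infty$ map, each derivative of which is bounded, such that
\[
G(0,0)=0,\qquad G(h,e^{ihP}d)=e^{ihQ}G(0,d).
\]
Then $\|G(0,d)\|_{F^m}\le C_m\|d\|_{E^m}$ for all real $m\ge0$ and all $d\in B\cap E^m$. If $G(h,\cdot)$ is linear, the estimate holds for all $m\in\R$. The constant depends only on $m$, $B$ and the bounds on the derivatives of $G$.
\end{lem}

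\begin{proof}
The case $m=0$ is the mean value inequality, so let $m>0$. Let $P_\nu$ and $Q_\nu$ be the spectral projections of $1+|P|$ and $1+|Q|$ on $[2^\nu,2^{\nu+1})$, $\nu\in\N$. Put
\[
e_\nu=P_\nu d,\qquad d_\nu=e_0+\dots+e_\nu,\qquad d_{-1}=0,\qquad w_\nu=G(0,d_\nu)-G(0,d_{\nu-1}).
\]
Then $G(0,d)=\sum w_\nu$ in $F$. The points $d_{\nu-1}+\theta e_\nu$, $\theta\in[0,1]$, belong to $B$, and the symmetry gives
\[
e^{ihQ}w_\nu=\int_0^1\partial_dG\big(h,e^{ihP}(d_{\nu-1}+\theta e_\nu)\big)\,e^{ihP}e_\nu\,d\theta .
\]
The right-hand side is smooth in $h$. Each derivative that falls on $e^{ihP}$ costs at most a factor $2^{\nu+1}$, and every term is linear in one of the vectors $P^le_\nu$. Therefore $w_\nu\in D(Q^q)$ and $\|Q^qw_\nu\|_F\le C_q2^{q\nu}\|e_\nu\|_E$ for all $q\in\N$. Using this with $q=0$ and with an integer $q>m$, we obtain
\[
2^{lm}\|Q_lw_\nu\|_F\le C_q\min\big(2^{m(l-\nu)},2^{-(q-m)(l-\nu)}\big)\,2^{\nu m}\|e_\nu\|_E .
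\]
The minimum is summable in $l-\nu$. Young's inequality on $\ell^2$ gives the claim.

If $G(h,\cdot)=M_h$ is linear, then $M_h^*=e^{ihP}M_0^*e^{-ihQ}$ satisfies the same assumptions with $E$ and $F$ exchanged. So $M_0^*$ is bounded from $F^m$ to $E^m$ for $m\ge0$. Negative exponents follow by duality.
\end{proof}

\subsection{An equivariant right inverse}
Let $Y:=\Pi X^0$, with the scalar product $\Re\sum j^{2s}c[j]\overline{c'[j]}$. The projection $\Pi$ commutes with $\rho_h$, because $\omega_1=0$. Fix a nonzero function $\chi\in C_c^\infty(0,T)$ with $\chi\ge0$.

\begin{prop}\label{moment}
Assume \eqref{H2}. There is a smooth family $\M_h\in\mathcal L(Y,L^2(I))$, $|h|<1$, with bounded derivatives, such that $\M:=\M_0$ satisfies $\M_h\rho_h=\tau_h\M$ and, for all $c\in Y$,
\begin{equation}\label{momprop}
\operatorname{supp}\M c\subset\operatorname{supp}\chi,\qquad\Pi L\M c=c,\qquad\int_0^T(T-t)^q\M c(t)\,dt=0\quad(1\le q\le n).
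\end{equation}
Moreover, for all $m\in\R$, $c\in Y$ and $u\in L^2(0,T)$,
\begin{equation}\label{momest}
\|\M c\|_{H^m}\le C_m\|c\|_m,\qquad\|Lu\|_m\le C_m\|u\|_{H^m}.
\end{equation}
\end{prop}

\begin{proof}
For $(c,g)\in Y\times\R^n$, define a function in $L^2_{\rm loc}(\R)$ by
\[
\E_h(c,g)(t):=\Re\sum_{j\in J}i\,j^{2s}b_j\overline{c[j]}\,e^{i\omega_jt}+\sum_{q=1}^ng_q(T+h-t)^q .
\]
Then $\E_h(\rho_hc,g)=\tau_h\E_0(c,g)$. As an operator with values in $L^2(I)$, $\E_h$ is bounded and polynomial in $h$. Its adjoint is
\[
\E_h^*u=\Big(\Pi Lu,\ \Big(\int_Iu(t)(T+h-t)^qdt\Big)_{1\le q\le n}\Big).
\]

\medskip\noindent\emph{Step 1: Coercivity.}
Let $I_0$ be an open interval on which $\chi$ is bounded below by a positive constant. By \eqref{ingham} and \eqref{H2}, $\|\E_0(c,0)\|_{L^2(I_0)}\ge C^{-1}\|c\|_0$. Here we use that $c[1]$ is purely imaginary when $1\in J$. Adding finitely many dimensions keeps the range closed, so $\E_0$ has closed range in $L^2(I_0)$.

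Suppose that $\E_0(c,g)=0$ on $I_0$. For small $\eps$, the operator $(\tau_\eps-1)^{n+1}$ removes the polynomial part. By \eqref{ingham} on a smaller interval, $c[j](e^{-i\omega_j\eps}-1)=0$ for all $j\ge2$ and all small $\eps$. Hence $c[j]=0$ for $j\ge2$. What remains is a polynomial that vanishes on $I_0$, so $(c,g)=0$.

Thus $\E_0$ is injective with closed range in $L^2(I_0)$. It is therefore bounded below, and the symmetric operator $\G_0:=\E_0^*\chi\E_0$ is invertible.

\medskip\noindent\emph{Step 2: Construction.}
The operator $\G_h:=\E_h^*(\tau_h\chi)\E_h$ is smooth in $h$, with bounded derivatives. It is conjugate to $\G_0$ by the isometry $(c,g)\mapsto(\rho_hc,g)$, so its inverse is uniformly bounded. Set
\[
\M_hc:=(\tau_h\chi)\,\E_h\G_h^{-1}(c,0).
\]
This family is smooth with bounded derivatives, and $\M_h\rho_h=\tau_h\M$. The identity $\E_0^*\M c=(c,0)$ gives \eqref{momprop}.

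\medskip\noindent\emph{Step 3: Estimates.}
The linear case of Lemma \ref{equivariant} gives the bound on $\M$. For the bound on $L$, choose $\widetilde\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,T]$, and apply the same lemma to $L_hv:=L((\tau_h\widetilde\chi)v)$. This family is smooth in $\mathcal L(L^2(\R),X^0)$ by \eqref{ingham} and \eqref{H1}, and it satisfies $L_h\tau_h=\rho_hL_0$.
\end{proof}

\section{Nonlinear control in projection with simultaneous estimates}\label{sec:nl}

\subsection{Error estimates in weak norms}
In this subsection $\xi\in X^0$, and $u,v\in L^2((0,T),\R)$ with $\|u\|\le1$. Consider
\[
z'=-i\Lambda z+iu\mu z+iv\mu\varphi_1,\qquad z(0)=\xi,\qquad\qquad R_u(\xi,v):=i\int_0^Tu\rho_t\mu z\,dt .
\]
The iteration in Proposition \ref{wp} gives a solution with $\|z\|_{C^0([0,T],X^0)}\le C(\|\xi\|_0+\|v\|)$. For fixed $u$, the map $R_u$ is linear in $(\xi,v)$. When $v=u$, we have $z=e^{i\lambda_1t}\psi-\varphi_1$, where $\psi(0)=\varphi_1+\xi$, and $R_u(\xi,u)=R(\xi,u)$. Set
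\begin{equation}\label{zeta}
\zeta:=z-iv_1\mu\varphi_1,\qquad N:=\|\xi\|_{-1}+|v_1(T)|+\|v_1\| .
\end{equation}
Since $s>2$, $\zeta$ belongs to $C^0([0,T],H^1_{(0)})\cap H^1((0,T),L^2)$. It solves
\begin{equation}\label{eqzeta}
\zeta'=-i\Lambda\zeta+v_1\Lambda\mu\varphi_1+iu\mu z,\qquad\zeta(0)=\xi .
\end{equation}
The operator $\mu$ is bounded on $H^{\pm1}_{(0)}$, so the computations below are valid in $H^{-1}_{(0)}$.

\begin{prop}\label{level1}
One has $\|\zeta\|_{C^0([0,T],X^{-1})}+\|z\|_{L^2((0,T),X^{-1})}\le CN$, and
\begin{equation}\label{Ru}
\|R_u(\xi,v)\|_0\le C\|u\|\,(\|\xi\|_0+\|v\|),\qquad\|R_u(\xi,v)\|_{-1}\le C\|u\|\,N .
\end{equation}
\end{prop}

\begin{proof}
The first bound in \eqref{Ru} follows from Lemma \ref{smoothing}. The sequence $j^{s-2}\omega_jb_j$ is bounded, so \eqref{ingham} gives $\|\int_0^tv_1\rho_{t'}\Lambda\mu\varphi_1dt'\|_{-1}\le C\|v_1\|$. By Lemma \ref{matrix}, $\|\mu z\|_{-1}\le C(\|\zeta\|_{-1}+|v_1|)$. Duhamel's formula for \eqref{eqzeta} then yields
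\[
\|\zeta(t)\|_{-1}\le CN+C\int_0^t|u|\,\|\zeta\|_{-1}\,dt' .
\]
Gr\"onwall's lemma bounds $\zeta$, hence $z$. Finally, $\|R_u(\xi,v)\|_{-1}\le C\|u\|\,\|z\|_{L^2((0,T),X^{-1})}$.
\end{proof}

For the rest of this subsection we take $v=u$.

\begin{lem}\label{trace}
For every bounded sequence $\gamma$, there is a compact operator $V_\gamma$ on $L^2(0,T)$, independent of $(\xi,u)$, such that $\|V_\gamma\|\le C\|\gamma\|_\infty$ and
\[
\Big\|\sum_j\gamma_j\zeta[j]-V_\gamma u_1\Big\|\le C\|\gamma\|_\infty\big(\|\xi\|_{-1}+\|u\|N\big).
\]
\end{lem}

\begin{proof}
Put $\kappa_j=\gamma_j\omega_jb_j$, so that $|\kappa_j|\le C\|\gamma\|_\infty j^{2-s}$, and
\[
V_\gamma w(t):=\sum_j\kappa_j\int_0^te^{-i\omega_j(t-t')}w(t')\,dt' .
\]
Suppose first that the sum is finite. On $(0,T)$, the function $e^{-t}V_\gamma w$ is obtained from $e^{-t}w$ by the Fourier multiplier $\sum_j\kappa_j/(1+i(\varpi+\omega_j))$, $\varpi\in\R$. If $j_0$ minimizes $|\varpi+\omega_j|$, then
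\[
|\varpi+\omega_j|\ge\tfrac12|\omega_j-\omega_{j_0}|\ge\tfrac12\pi^2(j-j_0)^2 .
\]
So the multiplier is bounded by $C\|\kappa\|_\infty$. As $\kappa_j\to0$, the full series converges in operator norm. Each of its terms is a Volterra operator with bounded kernel, so $V_\gamma$ is compact.

By \eqref{eqzeta}, the difference to be estimated is $\sum_j\gamma_j\widetilde\zeta[j]$, where
\[
\widetilde\zeta(t)=\rho_{-t}\xi+i\int_0^t\rho_{t'-t}\,u\mu z\,dt' .
\]
By \eqref{ingham} and Minkowski's inequality, its norm is at most $C\|\gamma\|_\infty(\|\xi\|_{L^2}+\|u\mu z\|_{L^1((0,T),L^2)})$. We conclude by Proposition \ref{level1} and the embedding $X^{-1}\subset L^2$.
\end{proof}

\begin{prop}\label{level2}
One has
\begin{equation}\label{expansion}
R(\xi,u)=\int_0^Tu_1\rho_t[\Lambda,\mu]\zeta\,dt-i\int_0^Tu_1^2\rho_t\big(\mu\Lambda\mu-\tfrac12\Lambda\mu^2\big)\varphi_1\,dt+Z,
\end{equation}
where $\|Z\|_{-2}\le C(|u_1(T)|N+\|u\|N^2)$. Moreover,
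\begin{equation}\label{quad}
\|R(\xi,u)\|_{-2}\le CN^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: The expansion.}
Since $z=\zeta+iu_1\mu\varphi_1$,
\[
R(\xi,u)=i\int_0^Tu\rho_t\mu\zeta\,dt-\int_0^Tuu_1\rho_t\mu^2\varphi_1\,dt .
\]
Integrate the first term by parts, using $\zeta'=-i\Lambda\zeta+u_1\Lambda\mu\varphi_1+iu\mu\zeta-uu_1\mu^2\varphi_1$. It equals
\[
iu_1(T)\rho_T\mu\zeta(T)+\int_0^T\rho_t\Big(u_1[\Lambda,\mu]\zeta-iu_1^2\mu\Lambda\mu\varphi_1+uu_1\mu^2\zeta+iuu_1^2\mu^3\varphi_1\Big)dt .
\]
Now integrate by parts the terms containing $uu_1\mu^2\varphi_1$ and $uu_1^2\mu^3\varphi_1$. This gives \eqref{expansion} with
\begin{multline*}
Z=\rho_T\Big(iu_1(T)\mu\zeta(T)-\tfrac12u_1(T)^2\mu^2\varphi_1+\tfrac i3u_1(T)^3\mu^3\varphi_1\Big)\\
+\int_0^Tuu_1\rho_t\mu^2\zeta\,dt+\frac13\int_0^Tu_1^3\rho_t\Lambda\mu^3\varphi_1\,dt .
\end{multline*}
The operator $\mu$ is bounded on $X^{-1}$, and $\Lambda$ maps $X^{-1}$ to $X^{-2}$. Also $\|u_1\|_{L^\infty}\le\sqrt T\|u\|$. The bound on $Z$ follows from Proposition \ref{level1}.

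\medskip\noindent\emph{Step 2: Proof of \eqref{quad}.}
We have $\Lambda\mu^2\varphi_1\in X^{-2}$. We also have $\Lambda\mu\varphi_1\in H^{s-3}_{(0)}$, a space on which $\mu$ is bounded, so $\mu\Lambda\mu\varphi_1\in X^{-2}$. Hence the second integral in \eqref{expansion} is $O(N^2)$ in $X^{-2}$.

For the first integral, Lemma \ref{matrix} and Proposition \ref{level1} show that $\Lambda\mu\zeta$, $\mu^0\Lambda\zeta$ and $\mu^+\Lambda\zeta$ are $O(N)$ in $C^0([0,T],X^{-2})$. So is $\mu^-\Lambda\zeta$ when $s>9/4$. When $2<s\le9/4$, we write
\[
\Big(\int_0^Tu_1\rho_t\mu^-\Lambda\zeta\,dt\Big)[l]=\int_0^Tu_1e^{i\omega_lt}\sum_{j\ge2l}\mu_{lj}\omega_j\zeta[j]\,dt .
\]
By \eqref{entries}, $|\mu_{lj}\omega_j|\le Cl$ for $j\ge2l$. Lemma \ref{trace} bounds this coefficient by $ClN^2$. As $\sum_ll^{2(s-4)}l^2<\infty$, this term too is $O(N^2)$ in $X^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
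Set
\[
d=(\xi,\eta):=(\psi_0-\varphi_1,\ e^{iAT}\Pi_T\psi_f)\in X^0\times Y .
\]
Its norm in $X^m\times X^m$ is $D_m$, and $\rho_h$ acts on both components. By \eqref{defR} and \eqref{momprop}, the control $u=\M c$ satisfies $\Pi_T\psi(T)=\Pi_T\psi_f$ if and only if $c$ solves, with $M=\M$,
\begin{equation}\label{fixed}
c=\eta-\Pi\xi-\Pi R(\xi,Mc).
\end{equation}

\medskip\noindent\emph{Step 1: Construction of the control map.}
We work in the complexified spaces. We let $M$ vary in the ball $\|M\|<\|\M\|+1$ of $\mathcal L(Y,L^2(I))$, and $d$ in the ball $D_0<2\delta$. Since $R$ vanishes to second order at $0$, for $\delta$ small the right-hand side of \eqref{fixed} is a $\frac12$-contraction of the ball $\|c\|_0\le4\delta$.

The fixed point $c(M,d)$ is a uniform limit of holomorphic Picard iterates, so it is holomorphic. It is real for real $(M,d)$, and \eqref{fixed} gives $\|c(M,d)\|_0\le CD_0$. For $D_0<\delta$, define
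\[
c:=c(\M,d),\qquad u=\Gamma(\psi_0,\psi_f):=\M c,\qquad\mathcal R:=R(\xi,u).
\]
Then $\Gamma$ is analytic and $\|u\|\le CD_0$. We take $\delta$ small enough that $\|u\|\le1$. Property (i) follows from \eqref{momprop}, because $q!\,u_{q+1}(T)=\int_0^T(T-t)^qu\,dt$.

By \eqref{fixed}, \eqref{defR} and \eqref{momest}, for every $m\in\R$,
\begin{equation}\label{reduce}
\|c\|_m\le2D_m+\|\mathcal R\|_m,\qquad\|u\|_{H^m}+\|\psi(T)-\psi_1(T)\|_m\le C_m(D_m+\|\mathcal R\|_m).
\end{equation}
It remains to estimate $\mathcal R$.

\medskip\noindent\emph{Step 2: The case $m\ge0$.}
For $|h|<1$ and $D_0<\delta$, put
\[
G(h,d):=R\big(\xi,\M_h\,c(\M_h,d)\big).
\]
The map $(M,d)\mapsto R(\xi,Mc(M,d))$ is bounded and holomorphic on the domain of Step 1, and $\|\M_h\|=\|\M\|$. By Cauchy's inequalities and Proposition \ref{moment}, each derivative of $G$ is bounded.

By \eqref{equivR} and the identity $\M_h\rho_h=\tau_h\M$, the vector $\rho_hc$ solves \eqref{fixed} with parameters $(\M_h,\rho_hd)$. By uniqueness, $c(\M_h,\rho_hd)=\rho_hc$. Hence $G(h,\rho_hd)=\rho_hG(0,d)$, and Lemma \ref{equivariant} gives
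\[
\|\mathcal R\|_m\le C_mD_m\qquad(m\ge0).
\]
No further reduction of $\delta$ is needed for this, and the bound also holds for complex $d$.

\medskip\noindent\emph{Step 3: The case $-1\le m\le0$.}
From now on $d$ is real. Keep $u$ fixed, and consider the linear map $(\xi',c')\mapsto R_u(\xi',\M c')$. By \eqref{Ru}, \eqref{weaknorm} and \eqref{momest}, its norm is at most $C\|u\|$ at levels $0$ and $-1$. By interpolation of weighted $\ell^2$ spaces, the same bound holds at each level $m\in[-1,0]$. With \eqref{reduce},
\[
\|\mathcal R\|_m\le CD_0(\|\xi\|_m+\|c\|_m)\le CD_0(D_m+\|\mathcal R\|_m).
\]
The constant is independent of $m\in[-1,0]$, and $\|\mathcal R\|_m$ is finite. After one last reduction of $\delta$,
\begin{equation}\label{step3}
\|\mathcal R\|_m\le CD_0D_m\qquad(-1\le m\le0).
\end{equation}

\medskip\noindent\emph{Step 4: The case $m<-1$.}
By \eqref{weaknorm}, \eqref{reduce} and \eqref{step3}, $N\le CD_{-1}$. Thus \eqref{quad} gives
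\[
\|\mathcal R\|_m\le\|\mathcal R\|_{-2}\le CD_{-1}^2\qquad(m\le-2).
\]
Now let $m=-1-\theta$ with $0<\theta\le1$. H\"older's inequality gives $D_{-1}^{1+\theta}\le D_mD_0^\theta$, and so
\[
\|\mathcal R\|_m\le\|\mathcal R\|_{-1}^{1-\theta}\|\mathcal R\|_{-2}^\theta\le CD_0^{1-\theta}D_{-1}^{1+\theta}\le CD_0D_m .
\]
In view of \eqref{reduce}, this completes the proof of (ii).

\medskip\noindent\emph{Step 5: Proof of (iii).}
If $-(k+2)\le m<-2$, then $D_{-1}^2\le D_mD_{-m-2}\le D_mD_k$. Hence \eqref{linest} follows from \eqref{mainest}.

Finally, consider $d\mapsto\M c(\M,d)$ on the open set $\{D_0<\delta\}$ of the complexification of $X^k\times\Pi X^k$. It is holomorphic with values in $L^2(\R)$. By Step 2 it is locally bounded with values in $H^k(\R)$. Since $L^2(\R)$ is dense in the dual of $H^k(\R)$, the map is weakly holomorphic, hence holomorphic, with values in $H^k(\R)$. \qed

\begin{rem}\label{finite}
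If $J$ is finite, then $\|u\|_{H^m}\le C_mD_m$ for all real $m$, provided that $\delta$ is small. Indeed, all norms on $Y$ are equivalent, so $u=\M c$ stays bounded in every $H^q$. By \eqref{equivS} and the linear case of Lemma \ref{equivariant}, $S(u)$ is uniformly bounded on each $X^m$. Equation \eqref{fixed} reads $c=\eta-\Pi S(u)\xi-\Pi R(0,u)$. Thus $\|c\|_0\le C_mD_m+C\|c\|_0^2$, and the last term is absorbed.
\end{rem}

\section{Optimality of the estimates}\label{sec:opt}

\subsection{The quadratic drift}
In this section $\xi=0$ and $v=u$, so that $N=|u_1(T)|+\|u_1\|$. We write
\[
\eta:=\Pi S(u)\varphi_1=e^{iAT}\Pi_T\psi(T).
\]

\begin{prop}\label{drift}
Let $K\in J$ satisfy $a_K\ne0$ and $\omega_KT<\pi$. There is $r\in(0,1]$ such that, for every integer $q\ge2$ and every $u$ with $\|u\|\le r$,
\begin{equation}\label{driftest}
N^2\le C_{K,q}\Big(|\eta[K]|+\Big|\int_0^Tue^{i\omega_Kt}dt\Big|+|u_1(T)|^2+\|u_q\|^2\Big).
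\end{equation}
\end{prop}

\begin{proof}
Put $\gamma_j=(\omega_K-\omega_j)\mu_{Kj}$, which is bounded by \eqref{entries}. The coefficient of index $K$ in \eqref{expansion} is
\[
R(0,u)[K]=-ia_K\int_0^Tu_1^2e^{i\omega_Kt}dt+\int_0^Tu_1e^{i\omega_Kt}\sum_j\gamma_j\zeta[j]\,dt+Z[K].
\]
For every $\eps>0$ there is $C_{\eps,q}$ such that
\[
\|V_\gamma u_1\|\le\eps\|u_1\|+C_{\eps,q}\|u_q\| .
\]
Otherwise there would be unit vectors $w^l\in L^2(0,T)$ with $\|V_\gamma w^l\|\ge\eps$ whose primitives of order $q-1$ tend to $0$. Such a sequence converges weakly to $0$, which contradicts the compactness of $V_\gamma$.

Lemma \ref{trace} and Proposition \ref{level2} now give
\[
\Big|R(0,u)[K]+ia_K\int_0^Tu_1^2e^{i\omega_Kt}dt\Big|\le(C_*\|u\|+\eps)N^2+C'_{\eps,q}\big(\|u_q\|+|u_1(T)|\big)N,
\]
where $C_*$ does not depend on $q$ or $\eps$. Multiply the expression inside the modulus by $e^{-i\omega_KT/2}$ and take its imaginary part. The drift term becomes
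\[
a_K\int_0^Tu_1^2\cos\big(\omega_K(t-T/2)\big)\,dt .
\]
Its modulus is at least $\beta\|u_1\|^2$, where $\beta:=|a_K|\cos(\omega_KT/2)>0$. On the other hand, \eqref{defR} gives
\[
\big|\Im\big(e^{-i\omega_KT/2}R(0,u)[K]\big)\big|\le|\eta[K]|+|b_K|\,\Big|\int_0^Tue^{i\omega_Kt}dt\Big| .
\]
This holds also for $K=1$, because $\omega_1=0$ and $\Pi$ keeps the imaginary part of the first coefficient.

Take $\eps=\beta/8$ and $r=\min(1,\beta/(8C_*))$. Since $\|u_1\|^2\ge N^2/2-|u_1(T)|^2$, we obtain
\[
\frac\beta4N^2\le|\eta[K]|+|b_K|\,\Big|\int_0^Tue^{i\omega_Kt}dt\Big|+\beta|u_1(T)|^2+C'_{\eps,q}\big(\|u_q\|+|u_1(T)|\big)N .
\]
Young's inequality gives \eqref{driftest}.
\end{proof}

\subsection{Proof of Theorem \ref{optimal}}
\emph{Step 1: Proof of (i).}
We have $\eta=\Pi\rho_T\big(\zeta(T)+iu_1(T)\mu\varphi_1\big)$, so $\|\eta\|_{-1}\le CN$ by Proposition \ref{level1}. Choose an integer $q\ge\max(2,-m)$. By duality and \eqref{weaknorm}, each of the quantities $|\int ue^{i\omega_Kt}|$, $|u_1(T)|$ and $\|u_q\|$ is at most $C_m\|u\|_{H^m}$. They are also bounded, since $\|u\|\le1$. As $|\eta[K]|\le C_m\|\eta\|_m$, (i) follows from \eqref{driftest}.

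\medskip\noindent\emph{Step 2: Proof of (ii).}
For $j\in J$ with $j\ge2$, let
\[
\eta^j:=\frac{j^{-s-2k}}{\log j}\,\varphi_j,\qquad\psi_f^j:=e^{-iAT}\Big((1-\|\eta^j\|_{L^2}^2)^{1/2}\varphi_1+\eta^j\Big)\in\mathcal S .
\]
Then $e^{iAT}\Pi_T\psi_f^j=\eta^j$, and $\psi_f^j\to\psi_1(T)$ in $X^k$. Moreover,
\[
\|\eta^j\|_{-1}^2=\frac{j^{-4k-4}}{(\log j)^2},\qquad
\|\eta^j\|_m\le\|\psi^j_f-\psi_1(T)\|_m\le\frac{j^{2m-2k}}{\log j}+\frac{j^{-2s-4k}}{(\log j)^2}.
\]
Since $m<-(k+2)$ and $s>2$, the last expression is $o(\|\eta^j\|_{-1}^2)$. By (i), $\|u^j\|_{H^m}\ge\|\eta^j\|_{-1}^2/(2C_m)$ for large $j$. This proves (ii). \qed

\begin{rem}
For $K=1$, the control enters the right-hand side of \eqref{driftest} only through $|u_1(T)|$ and $\|u_q\|$. So, when $1\in J$, Theorem \ref{optimal} also holds for the weaker negative norms of \cite{Bou}, with no condition on $u_2(T),u_3(T),\dots$
\end{rem}

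\begin{rem}\label{necessary}
Testing $L$ on $u=\cos(\omega_jt)$ shows that \eqref{H1} is necessary for $L$ to be bounded from $L^2(0,T)$ to $X^0$. Given \eqref{H1}, assumption \eqref{H2} is necessary for \eqref{mainest} at $m=0$. Indeed, let $j\in J$, and suppose that $\eta=i\eps j^{-s}\varphi_j$ is reached from $\varphi_1$ with $\|u\|\le C\eps$. Then \eqref{defR} gives $\eps\le C\eps j^s|b_j|+C\eps^2$. Letting $\eps\to0$, we obtain \eqref{H2}.
\end{rem}

\begin{rem}\label{negk}
Let $k<0$ and let $\mu$ be nonconstant. Choose $l\ge1$ such that $\int_0^1\mu(x)\cos(l\pi x)dx\ne0$. This integral is the limit of $\mu_{j+l,j}$ as $j\to\infty$. Take $\xi=j^{-s-2k}\varphi_j$ and $u=\chi\cos((\omega_{j+l}-\omega_j)t)$. Then $\|\xi\|_k=1$ and $\|u\|_{H^k}\to0$. However, the coefficient of index $j+l$ shows that $\|S_1(u)\xi\|_k$ does not tend to $0$. So the end-point map has no $C^2$ extension near $(\varphi_1,0)$ in $X^k\times H^k$. Level $0$ is therefore the lowest at which the construction of Section \ref{sec:nl} can start. This does not exclude controllability at lower levels by other methods.
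\end{rem}

\end{document}
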